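# A Short Proof of Universal Indestructibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Apter and Hamkins that a high-jump cardinal yields a transitive model in which there is a supercompact cardinal and every degree of supercompactness of every cardinal $\gamma$ is indestructible by ${<}\gamma$-directed closed forcing. The iteration needs no stopping rule and no auxiliary collapses. The large cardinal is used once, in a direct argument that does not depend on which posets are iterated.

&nbsp;

Laver [Lav78] showed how to protect the supercompactness of a cardinal $\kappa$ from all ${<}\kappa$-directed closed forcing. Apter and Hamkins [AH99] showed that the partially supercompact cardinals can all be protected at the same time. Say that $\gamma$ is *indestructibly $\eta$-supercompact* if every ${<}\gamma$-directed closed poset forces that $\gamma$ is $\eta$-supercompact. *Universal indestructibility* asserts that, for all $\gamma$ and $\eta$, if $\gamma$ is $\eta$-supercompact then it is indestructibly so. Our aim is a simpler proof of their result.

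**Main Theorem.** (Apter–Hamkins) *Assume that a high-jump cardinal exists. Then some transitive model of* ZFC *has a supercompact cardinal and satisfies universal indestructibility.*

Here $\kappa$ is *high-jump* if it is the critical point of an embedding $j:V\to M$ for which there is a $\theta$ with $M^\theta\subseteq M$ and $j(f)(\kappa)<\theta$ for all $f:\kappa\to\kappa$. Later work has concentrated on the hypothesis. Apter and Sargsyan reduced it in [AS07] to a cardinal Woodin for supercompactness, which Perlmutter [Per15] showed to be the same as a Vopěnka cardinal. In [AS10] they obtained an equiconsistency for a weak version concerning strongness, and indicated how that method applies to supercompactness. We claim no new consistency bound.

The proof in [AH99] is a *trial by fire*: each stage destroys as much supercompactness as it can, so that whatever is left is indestructible. We keep this idea, which is Lemma 1 below, and remove the machinery around it. In [AH99] the posets are padded with collapses, to keep the next stage out of their way, and the iteration is halted when a suitable cardinal appears. That it halts is proved by contradiction: one transfers a destroying poset from $M[G]$ to $V[G]$, forces over $V[G]$ with the rest of $M$'s iteration, and pulls a measure back.

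Two changes make these steps unnecessary. First, we force at the cardinals that are inaccessible when we reach them, and take direct limits only at closure points. Since forcing creates no inaccessibles, the universe is frozen after each stage up to the next inaccessible, however large the poset just used (Lemma 2). Second, the part of $j$ that we need is an element of $M$, and can be lifted in a forcing extension of $M$ alone. This shows directly that some cardinal survives (Lemma 3). Placing a restriction of $j$ inside $M$ goes back to Magidor [Mag71], and master conditions are due to Silver. The closest relative of Lemma 3 is Brooke-Taylor's preservation theorem for Vopěnka cardinals [BT11], which also lifts set-sized embeddings inside the extension. We do not use that theorem, nor any result of [AH99].

Let us fix the background. For an ordinal $\eta\geq\gamma$, a regular uncountable $\gamma$ is *$\eta$-supercompact* if $P_\gamma\eta$ carries a normal fine $\gamma$-complete ultrafilter. The case $\eta=\gamma$ is measurability. The property passes to smaller $\eta$, and it is decided in $V_\delta$ for any inaccessible $\delta>\eta$. An inaccessible $\delta$ remains inaccessible after forcing with a poset in $V_\delta$, and the new $V_\delta$ is then $V_\delta[g]$. It also remains inaccessible after ${<}\delta$-closed forcing, which leaves $V_\delta$ unchanged.

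We quote three textbook facts. The first two [Jec03, Lemmas 21.7 and 21.8] concern iterations in which every limit is direct or inverse. For the third see [Cum10, §9].

- *Closure.* If $\delta$ is regular, all iterands are forced to be ${<}\delta$-directed closed, and direct limits occur only at stages of cofinality at least $\delta$, then the iteration is ${<}\delta$-directed closed.
- *Factoring.* If direct limits above $\alpha$ occur only at stages of cofinality greater than $|\mathbb P_\alpha|$, then $\mathbb P_\beta$, for $\beta\geq\alpha$, is equivalent to $\mathbb P_\alpha$ followed by the iteration of the remaining iterands, with the same kinds of limits.
- *Lifting.* Let $e:N\to N'$ be an elementary embedding of transitive models of ZFC. If $G\subseteq\mathbb P$ is $N$-generic, $H\subseteq e(\mathbb P)$ is $N'$-generic and $e''G\subseteq H$, then $\tau_G\mapsto e(\tau)_H$ extends $e$ to an elementary embedding $N[G]\to N'[H]$.

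We begin with the trial by fire for a single cardinal. By the closure fact for two-step iterations, a cardinal $\gamma$ that is indestructibly $\eta$-supercompact stays *indestructibly* $\eta$-supercompact in every ${<}\gamma$-directed closed extension.

**Lemma 1.** *For every inaccessible $\gamma$ there is a ${<}\gamma$-directed closed poset forcing that, for all $\eta$, if $\gamma$ is $\eta$-supercompact then it is indestructibly so.*

**Proof:** If $\gamma$ is indestructibly $\eta$-supercompact for all $\eta\geq\gamma$, use trivial forcing. Otherwise take the least $\eta$ for which this fails. Restricting below a condition, we obtain a ${<}\gamma$-directed closed poset forcing that $\gamma$ is not $\eta$-supercompact. If $\gamma$ is $\zeta$-supercompact in the extension, then $\zeta<\eta$. So $\gamma$ was indestructibly $\zeta$-supercompact in $V$, and it remains so. ∎

Now let $\kappa$ be an inaccessible limit of inaccessibles, as every high-jump cardinal is. Call an iteration $\mathbb P=\mathbb P_\kappa$ *progressive* if it obeys two rules.

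1. Each iterand $\dot{\mathbb Q}_\gamma$ is a name in $V_\kappa$ for a ${<}\gamma$-directed closed poset, which is trivial unless $\gamma$ is inaccessible in $V[G_\gamma]$.
2. The limit at stage $\alpha$ is direct if $\alpha$ is inaccessible and $\mathbb P_\xi\in V_\alpha$ for all $\xi<\alpha$. It is inverse otherwise.

We regard conditions as partial functions whose values are names of least possible rank. Thus $\mathbb P_\gamma\in V_\kappa$ for $\gamma<\kappa$, and $\mathbb P=\bigcup_{\gamma<\kappa}\mathbb P_\gamma\subseteq V_\kappa$. Given a generic $G\subseteq\mathbb P$ and $\gamma<\kappa$, let $\gamma^*$ be the least inaccessible above $\gamma$ in $V[G_{\gamma+1}]$. Since $\mathbb P_{\gamma+1}\in V_\kappa$, we have $\gamma^*<\kappa$.

**Lemma 2.** *If $\mathbb P$ is progressive and $\gamma<\beta\leq\kappa$, then $V[G_\beta]$ is a ${<}\gamma^*$-directed closed extension of $V[G_{\gamma+1}]$. Hence the two models have the same $V_{\gamma^*}$, and in both $\gamma^*$ is the least inaccessible above $\gamma$.*

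**Proof:** If a direct limit is taken at $\alpha>\gamma$, then $\mathbb P_{\gamma+1}\in V_\alpha$. So the iteration factors at $\gamma+1$, and every such $\alpha$ is inaccessible in $V[G_{\gamma+1}]$. If the forcing at a stage $\alpha>\gamma$ is nontrivial, then $\alpha$ is inaccessible in $V[G_\alpha]$, and hence again in $V[G_{\gamma+1}]$. In both cases $\alpha\geq\gamma^*$, so the closure fact applies in $V[G_{\gamma+1}]$. ∎

Say that $\gamma$ *survives* if in $V[G]$ it is $\eta$-supercompact for every $\eta$ with $\gamma\leq\eta<\gamma^*$.

**Lemma 3.** *If $\kappa$ is high-jump, then every progressive iteration of length $\kappa$ forces that some $\gamma<\kappa$ survives.*

**Proof:** Let $j:V\to M$ be a high-jump embedding. By elementarity, it suffices to show in $M$ that $j(\mathbb P)$ forces $\kappa$ to survive.

For $\gamma<\kappa$, let $f(\gamma)$ be the least inaccessible above $\gamma$ with $\mathbb P_\gamma,\dot{\mathbb Q}_\gamma\in V_{f(\gamma)}$. Put $\lambda=j(f)(\kappa)$, so that $\lambda<j(\kappa)$ and $M^\lambda\subseteq M$. As $\lambda$ is inaccessible in $M$, this closure gives $V_\lambda=M_\lambda$ and $|V_\lambda|=\lambda$. Therefore the elementary embedding
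$$e=j\restriction V_\lambda:M_\lambda\to M_{j(\lambda)}$$
belongs to $M$. By rule 2, $j(\mathbb P)$ takes a direct limit at $\kappa$. It therefore begins with $\mathbb P*\dot{\mathbb Q}$ for some $\dot{\mathbb Q}$, and $\mathbb P,\dot{\mathbb Q}\in M_\lambda$ by the choice of $f$.

Let $H\subseteq j(\mathbb P)$ be $M$-generic, with initial part $G*g\subseteq\mathbb P*\dot{\mathbb Q}$. Since $e''G=G\subseteq H$, the embedding lifts in $M[H]$ to $e:M_\lambda[G]\to M_{j(\lambda)}[H]$. The set $e''g$ lies in $M[H]$. It is a directed subset of the ${<}j(\kappa)$-directed closed poset $e(\mathbb Q)$ and has size less than $\lambda$, so it has a lower bound. Let $h\subseteq e(\mathbb Q)$ be an $M[H]$-generic filter containing this bound. In $M[H][h]$ the embedding lifts again, to
$$e:M_\lambda[G][g]\to M_{j(\lambda)}[H][h].$$

Let $\delta$ be $\kappa^*$, as computed for $j(\mathbb P)$. Then $\delta\leq\lambda$, because $\lambda$ is inaccessible in $M[G][g]$. By Lemma 2 in $M$ and the closure of $e(\mathbb Q)$, the models $M_\lambda[G][g]$, $M[H]$ and $M[H][h]$ have the same $V_\delta$. So for $\kappa\leq\eta<\delta$, the domain of $e$ contains all subsets of $P_\kappa\eta$ in $M[H][h]$, and all $\eta$-sequences of them. Since $e$ has critical point $\kappa$ and $\eta<e(\kappa)$, the set
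$$\{\,X\subseteq P_\kappa\eta\mid e''\eta\in e(X)\,\}$$
is a normal fine $\kappa$-complete ultrafilter in $M[H][h]$. Its rank is below $\delta$, so it lies in $M[H]$. Thus $\kappa$ survives. ∎

To prove the Main Theorem, we iterate Lemma 1 and cut the universe off just above the first survivor.

**Universal Indestructibility Theorem 4.** *If $\kappa$ is high-jump, then there is a poset $\mathbb P$ forcing that, for some inaccessible $\delta<\kappa$, the model $V_\delta$ of the extension has a supercompact cardinal and satisfies universal indestructibility. Consequently $V$ contains a transitive model of* ZFC *with these properties.*

**Proof:** Let $\mathbb P$ be the progressive iteration which, whenever $\gamma$ is inaccessible in $V[G_\gamma]$, forces with a poset given by Lemma 1 applied in $V_\kappa[G_\gamma]$. A well-ordering of $V_\kappa$ selects the names. Let $G\subseteq\mathbb P$ be generic. By Lemma 3 there is a least survivor $\sigma<\kappa$. Put $\delta=\sigma^*$ and $W=(V_\delta)^{V[G]}$. Then $W$ is a model of ZFC in which $\sigma$ is supercompact. By Lemma 2, $W$ is also the $V_\delta$ of $V_\kappa[G_{\sigma+1}]$.

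Suppose that $\gamma$ is $\eta$-supercompact in $W$, and hence in $V[G]$. Then $\gamma$ is inaccessible and below $\sigma^*$, so $\gamma\leq\sigma$. Moreover $\eta<\gamma^*$. For $\gamma=\sigma$ this holds because $\eta\in W$, and for $\gamma<\sigma$ it holds because $\gamma$ does not survive. By Lemma 2, then, $\gamma$ is already $\eta$-supercompact in $V_\kappa[G_{\gamma+1}]$. As $\gamma$ was inaccessible in $V[G_\gamma]$, the forcing at stage $\gamma$ ensured that it is indestructibly $\eta$-supercompact in $V_\kappa[G_{\gamma+1}]$. It remains so in $V_\kappa[G_{\sigma+1}]$, which by Lemma 2 is a ${<}\gamma$-directed closed set-forcing extension of that model. Finally, any extension of $W$ by a poset in $W$ is the $V_\delta$ of the corresponding extension of $V_\kappa[G_{\sigma+1}]$. So $\gamma$ is indestructibly $\eta$-supercompact in $W$.

For the last assertion, some condition of $\mathbb P_{\sigma+1}$ forces over $V_\kappa$ that the $V_\delta$ of the extension is as required. Take a countable elementary submodel of $V_\kappa$ containing this condition, the poset and $\delta$. Collapse it, and choose in $V$ a filter generic over the collapse and containing the image of the condition. The resulting extension contains the desired transitive model. ∎

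Since Lemmas 2 and 3 do not depend on how the iterands are chosen, the variants in [AH99] need no further lifting arguments.

**Theorem 5.** *Fix one of supercompactness, strong compactness and strongness. If there is a high-jump cardinal, then there is a transitive model of* ZFC *with a cardinal of the chosen kind, in which every degree of the chosen property, as well as measurability, Ramseyness and weak compactness, is indestructible by ${<}\gamma$-directed closed forcing at each $\gamma$ that has it.*

**Proof:** List the properties in order: weak compactness, Ramseyness, measurability, and then the degrees $\eta>\gamma$ of the chosen property. The list is well-ordered and each entry implies the earlier ones, which is all that the proof of Lemma 1 uses. Each entry implies that $\gamma$ is inaccessible, and is decided in $V_\delta$ for any inaccessible $\delta$ above $\gamma$ and the degree concerned. Now repeat the proof of Theorem 4, with $\sigma$ the least cardinal that has the chosen property in $V[G]$ to every degree below $\sigma^*$. Such a cardinal exists because every survivor qualifies. ∎

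Let us finish by recovering the hypothesis of [AS07]. An inaccessible $\kappa$ is *Woodin for supercompactness* if for every $f:\kappa\to\kappa$ there are a $\gamma<\kappa$ closed under $f$ and an embedding $j:V\to M$ with critical point $\gamma$ and $M^{j(f)(\gamma)}\subseteq M$. The constant functions show that $\kappa$ is then a limit of inaccessibles.

**Theorem 6.** *In Theorems 4 and 5, a cardinal Woodin for supercompactness may replace the high-jump cardinal.*

**Proof:** Only Lemma 3 is affected. Take $\gamma$ and $j$ for the function $f$ defined in its proof. Since $\gamma$ is inaccessible and closed under $f$, it is a limit of inaccessibles and $\mathbb P_\gamma$ is a progressive iteration of length $\gamma$. The proof of Lemma 3 used the closure of $M$ only for this one function, so it applies to $\mathbb P_\gamma$ and $j$. Thus some cardinal below $\gamma$ survives in $V[G_\gamma]$, and by Lemma 2 it survives in $V[G]$. ∎
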